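\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\df}{\mathrm{def}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\classNP}{\ensuremath{\mathrm{NP}}}
\newcommand{\classcoNP}{\ensuremath{\mathrm{coNP/poly}}}
\newcommand{\EECG}{\textsc{Edge Editing to a Connected Graph of Given Degrees}}
\newcommand{\EECR}{\textsc{Edge Editing to a Connected Regular Graph}}

\begin{document}
\sloppy

\title{A Linear-Vertex Kernel for Editing to a Connected Graph of Given Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Given a graph $G$, a function $\delta\colon V(G)\rightarrow\{0,\ldots,d\}$ and an integer $k$, the \EECG{} problem asks whether at most $k$ edge deletions and additions can turn $G$ into a connected graph in which every vertex $v$ has degree $\delta(v)$. Golovach constructed a kernel of size $O(kd^3(k+d)^2)$ and asked whether there is a kernel of size polynomial in $k$ alone. We answer this question by giving a deterministic kernel with $O(k)$ vertices and $O(k\min\{k,d\})$ edges. The exponents are optimal over the whole range of $d$. Unless $\classNP\subseteq\classcoNP$, for every rational $0<\alpha\leq 1$ and every $\varepsilon>0$, instances with $d\leq k^{\alpha}$ cannot be compressed to $O(k^{1+\alpha-\varepsilon})$ bits, even if the target graph is regular.
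\end{abstract}

\section{Introduction}
In a graph editing problem, one has to reach a graph with a prescribed property from the input graph by few local changes. The parameterized complexity of such problems has a large literature, surveyed by Crespelle, Drange, Fomin and Golovach~\cite{Survey}. Properties defined by degree constraints were first studied from this point of view by Moser and Thilikos~\cite{MoserT09} and by Mathieson and Szeider~\cite{MathiesonS12}. Kernelization for them was investigated further in~\cite{DabrowskiGHPT17,FroeseNN16,Golovach13b}. If each vertex has one prescribed degree and only edges are edited, then the problem reduces to weighted matching and can be solved in polynomial time~\cite{MathiesonS12}. Golovach~\cite{Golovach13} added the requirement that the resulting graph be connected.

\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
\EECG\\[2pt]
\begin{tabular}{r p{.76\textwidth}}
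\textit{Instance:} & A graph $G$, integers $d,k\geq 0$, and prescribed degrees $\delta\colon V(G)\rightarrow\{0,\ldots,d\}$.\\
\textit{Parameter:} & $k$.\\
\textit{Question:} & Is there a connected graph $H$ on $V(G)$ with $d_H(v)=\delta(v)$ for all $v$ and $|E(G)\triangle E(H)|\leq k$?
\end{tabular}
\end{minipage}}
\end{center}

The case $\delta\equiv d$ is called \EECR. It contains \textsc{Hamiltonicity}, so both problems are \classNP-complete. The main theorem of~\cite{Golovach13} is a kernel of size $O(kd^3(k+d)^2)$ for the general problem. That paper asks whether this size can be reduced, whether the problem is fixed parameter tractable in $k$ alone, and whether the general or the regular problem has a kernel of size polynomial in $k$ alone. Fomin, Golovach, Panolan and Saurabh~\cite{FominGPS19} settled the second question with an algorithm running in time $2^{O(k)}n^{O(1)}$. The existence of a polynomial kernel is restated as Open Problem~4.2 in~\cite{Survey}, and to our knowledge it has remained open.

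We settle both kernelization questions. In Section~\ref{sec:kernel} we construct a deterministic kernel with $O(k)$ vertices and $O(k\min\{k,d\})$ edges. In Section~\ref{sec:reg} we prove that these bounds cannot be improved by a polynomial factor unless $\classNP\subseteq\classcoNP$, even for \EECR. We also obtain a kernel for the regular problem that matches the lower bound.

The problem places two requirements on the added edges: they must not create loops or parallel edges, and they must make the graph connected. Our main structural result (Lemma~\ref{lem:separate}) says that these requirements can be tested separately. If $k$ edits suffice to reach a simple, possibly disconnected, graph with the given degrees, and $k$ edits suffice to reach a connected multigraph with these degrees, then $k$ edits suffice to reach a connected simple graph. The first test takes polynomial time. The second does not depend on which pairs of vertices are available for addition, and matroid intersection reduces it to $O(k)$ vertices. The switching argument of Lemma~\ref{lem:switch} and the idea of trimming trees and paths come from~\cite{Golovach13}. Cographic matroids were first applied to this problem in~\cite{FominGPS19}.

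\section{Basic definitions and preliminaries}\label{sec:defs}

\noindent
{\bf Graphs.}
Graphs are finite, undirected and simple. The number of components of a graph $H$ is $c(H)$, and a \emph{bridge} is an edge that lies on no cycle. For a set $X$ of pairs of vertices, $d_X(v)$ is the number of pairs in $X$ that contain $v$. We write $H-X$ and $H+X$ for the graphs obtained by deleting and adding these pairs, and $X-e$ and $X+e$ for $X\setminus\{e\}$ and $X\cup\{e\}$. For a vertex set $U$, $H[U]$ is the subgraph induced by $U$, and $H-U=H[V(H)\setminus U]$.

\medskip
\noindent
{\bf Matroids.}
A set $S\subseteq E(H)$ is independent in the \emph{cographic matroid} of $H$ if $c(H-S)=c(H)$. We use the matroid intersection theorem in the following form.

\begin{proposition}[Edmonds~\cite{Edmonds79}]\label{prop:intersection}
Consider two matroids on a set $E$ with rank functions $r_1,r_2$ and polynomial-time independence tests. One can find in polynomial time a common independent set $S$ and a set $X\subseteq E$ with $|S|=r_1(X)+r_2(E\setminus X)$.
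\end{proposition}

\noindent
{\bf Parameterized Complexity.}
A \emph{compression} of size $f$ is a polynomial-time algorithm that maps an instance of a parameterized problem to an equivalent instance of some fixed language, of length at most $f$, where $f$ depends only on the parameters. It is a \emph{kernel} if the target language is the problem itself. See~\cite{CyganFKLMPPS15} for background.

\medskip
\noindent
{\bf Solutions and relaxed solutions.}
Fix an instance $(G,\delta,d,k)$, and let $V=V(G)$ and $n=|V|$. The \emph{excess} of a vertex is $\ex(v)=d_G(v)-\delta(v)$. Put
\[
Z=\{v\in V\mid \ex(v)>0\},\qquad \sigma=\frac12\sum_{v\in V}\ex(v),\qquad h=\Big\lfloor\frac{k-\sigma}{2}\Big\rfloor .
\]
A \emph{relaxed solution} is a pair $(D,A)$ with $D\subseteq E(G)$, $A\subseteq\binom V2\setminus E(G)$ and $|D|+|A|\leq k$, such that every vertex $v$ has degree $\delta(v)$ in $G-D+A$. It is a \emph{solution} if $G-D+A$ is connected.

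\begin{proposition}[{\cite[Theorem~5.1]{MathiesonS12}}]\label{prop:relaxed}
In polynomial time one can find a relaxed solution or decide that there is none.
\end{proposition}

A relaxed solution satisfies $\ex(v)=d_D(v)-d_A(v)$ for all $v$. Hence $\sigma=|D|-|A|$ is an integer, and
\begin{equation}\label{eq:basic}
\sum_{v\in V}|\ex(v)|\leq 2k,\qquad |A|\leq h\leq k,\qquad h\leq k-\sigma .
\end{equation}
We call an instance \emph{proper} if
\begin{itemize}
\item[(P1)] it has a relaxed solution,
\item[(P2)] $\delta(v)\geq 1$ for all $v\in V$,
\item[(P3)] $\sum_{v\in V}\delta(v)\geq 2(n-1)$, and
\item[(P4)] $c(G)\leq h+1$.
\end{itemize}
Every YES-instance with $n\geq 2$ is proper.

\medskip
\noindent
{\bf Covers.}
For $D\subseteq E(G)$, the \emph{deficit} of a vertex $v$ is
\[
\df_D(v)=\delta(v)-d_{G-D}(v)=d_D(v)-\ex(v).
\]
We call $D$ a \emph{cover} if all deficits are non-negative. The number of edges that then remain to be added is
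\[
a(D)=\frac12\sum_{v\in V}\df_D(v)=|D|-\sigma .
\]
A component of $G-D$ is \emph{saturated} if all its vertices have deficit zero. We consider two properties of a cover $D$.
\begin{itemize}
\item $D$ is \emph{completable} if there is a set $A\subseteq\binom V2\setminus E(G-D)$ with $d_A(v)=\df_D(v)$ for all $v$. Such a set is a \emph{completion} of $D$. It is allowed to contain edges of $D$.
\item $D$ is \emph{admissible} if $c(G-D)\leq a(D)+1$ and, in addition, $G-D$ is connected or has no saturated component.
\end{itemize}
Admissibility expresses that $G-D$ can be extended to a connected multigraph, with loops allowed, that has the degrees $\delta$. Conditions of these two kinds occur together in~\cite[Lemma~2]{Golovach13} and in the nice deletion sets of~\cite{FominGPS19}.

\section{Linear-vertex kernel for Edge Editing to a Connected Graph of Given Degrees}\label{sec:kernel}
This section is devoted to our main result.

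\begin{theorem}\label{thm:kernel}
\EECG{} has a deterministic kernel with at most $160k+8$ vertices and $O(k\min\{k,d\})$ edges. In particular, it has a kernel of $O(k^2)$ bits.
\end{theorem}

\subsection{Technical lemmas}
Throughout this subsection the instance is assumed to have a relaxed solution. The first lemma is essentially Lemma~2 of~\cite{Golovach13}, and we include its short proof.

\begin{lemma}\label{lem:switch}
If some cover $D$ with $a(D)\leq h$ is both admissible and completable, then the instance has a solution.
\end{lemma}

\begin{proof}
Choose a completion $A$ for which $H=G-D+A$ has the fewest components. The graph $H$ differs from $G$ in at most $|D|+|A|=2a(D)+\sigma\leq k$ pairs, so it suffices to show that $H$ is connected.

Suppose that it is not. If all edges of $A$ were bridges of $H$, we would have $c(H)=c(G-D)-a(D)\leq 1$. Hence some $u_1v_1\in A$ lies on a cycle of $H$. As $G-D$ is disconnected, it has no saturated component. So another component of $H$ contains an edge $u_2v_2\in A$. Replacing $u_1v_1,u_2v_2$ by $u_1u_2,v_1v_2$ gives a completion that merges these two components, a contradiction.
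\end{proof}

We now show that the two properties may be witnessed by different covers.

\begin{lemma}\label{lem:separate}
An instance that has a relaxed solution has a solution if and only if it has an admissible cover $D$ with $a(D)\leq h$.
\end{lemma}

\begin{proof}
If $(D,A)$ is a solution, then $D$ is admissible and $a(D)=|A|\leq h$.

For the converse, note first that both properties survive the addition of an edge $e\in E(G)\setminus D$ to a cover $D$. If $A$ is a completion of $D$, then $A+e$ is a completion of $D+e$. Passing from $D$ to $D+e$ also increases $a$ by one, increases the number of components by at most one, and gives positive deficit to both ends of $e$. Thus admissibility is preserved as well.

The relaxed solution provides a completable cover with $a\leq h$. By enlarging the smaller of this cover and the given admissible one, we obtain a completable cover $F$ and an admissible cover $D$ with
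\[
a(F)=a(D)=:a\leq h,\qquad\text{and so}\qquad |F|=|D|.
\]
Among all such pairs, choose one with $|D\setminus F|$ minimum. We prove that $D$ is completable, after which Lemma~\ref{lem:switch} applies. We may assume that $D\neq F$, so that both $D\setminus F$ and $F\setminus D$ are non-empty.

\medskip
\noindent
{\bf Case 1.} $c(G-D)=a+1$. If $a=0$, then $\emptyset$ is a completion. Otherwise the total deficits of the $a+1$ components of $G-D$ are positive integers with sum $2a$. They are therefore the degrees of a tree whose nodes are these components. Represent each edge of the tree by a pair of vertices from the two components that it joins, using each vertex $v$ exactly $\df_D(v)$ times. These pairs are distinct non-edges of $G-D$, and so they form a completion.

\medskip
\noindent
{\bf Case 2.} $c(G-D)\leq a$. Then $a\geq 1$, and $G-D$ has no saturated component, whether it is connected or not. Let $A$ be a completion of $F$. Let $U$ be the set of vertices $u$ with $\df_D(u)>0$ that are incident to an edge of $D\setminus F$.

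\smallskip
\noindent
{\it Claim 1. No pair of $A$ is an edge of $G-D$.}

Such a pair $e$ would belong to $F\setminus D$. Take any $e'\in D\setminus F$. Then $A-e+e'$ is a completion of $F-e+e'$, and the latter cover is closer to $D$ than $F$ is. This contradicts the choice of the pair.

\smallskip
\noindent
{\it Claim 2. Every $u\in U$ has $\df_D(u)=1$, and every neighbor $w$ of $u$ in $G-D$ has $\df_D(w)=0$.}

Let $uv\in D\setminus F$. We choose an edge $e\in F\setminus D$ as follows. If $\df_D(v)>0$, it is arbitrary. If $\df_D(v)=0$, we take it incident to $v$. This is possible because $d_F(v)\geq\ex(v)=d_D(v)$ and $uv\in D\setminus F$. Then $D'=D-uv+e$ is a cover of the same size as $D$, and
\[
c(G-D')\leq c(G-D)+1\leq a+1.
\]
Since $|D'\setminus F|<|D\setminus F|$, the cover $D'$ is not admissible. Hence $G-D'$ has a saturated component $C$.

When $D$ is replaced by $D'$, no vertex other than $u$ and $v$ loses deficit, and an end of $e$ other than $u$ and $v$ gains deficit. If $C$ contained neither $u$ nor $v$, it would thus contain no end of $e$, and it would be a saturated component of $G-D$. Therefore $C$ contains one of $u,v$, and hence both, as $uv$ is an edge of $G-D'$. From $\df_{D'}(u)=0<\df_D(u)$ we conclude that $\df_D(u)=1$ and that $e$ is not incident to $u$. A neighbor $w$ of $u$ in $G-D$ is then also a neighbor of $u$ in $G-D'$. So $w$ lies in $C$ and differs from $u$ and $v$, which gives $\df_D(w)\leq\df_{D'}(w)=0$. This proves Claim~2.

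\smallskip
We now turn $A$ into a completion of $D$. If $w\notin U$, then either $\df_D(w)=0$ or all edges of $D$ at $w$ belong to $F$. In both cases $\df_D(w)\leq\df_F(w)=d_A(w)$. Let each $w\notin U$ select $\df_F(w)-\df_D(w)$ pairs of $A$ that contain it, and let each $u\in U$ select all $\df_F(u)$ pairs of $A$ that contain it. By Claim~2, the total number of selections is
\[
\sum_{w\in V}\df_F(w)-\sum_{w\notin U}\df_D(w)=2a-(2a-|U|)=|U|.
\]
Let $A'$ be the set of pairs of $A$ that were never selected. Then $|A'|\geq a-|U|$, no pair of $A'$ meets $U$, and $d_{A'}(w)\leq\df_D(w)$ for all $w\notin U$. The deficit that $A'$ leaves unsatisfied outside $U$ is
\[
\rho=\sum_{w\notin U}\bigl(\df_D(w)-d_{A'}(w)\bigr)=2a-|U|-2|A'| .
\]
Thus $\rho\leq|U|$, and $|U|-\rho$ is even. Join each $w\notin U$ to $\df_D(w)-d_{A'}(w)$ vertices of $U$, using every vertex of $U$ at most once, and pair up the remaining $|U|-\rho$ vertices of $U$.

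Each new pair contains a vertex of $U$, and each vertex of $U$ is in exactly one new pair. So the new pairs are distinct and do not belong to $A'$. Both ends of a new pair have positive deficit with respect to $D$, so by Claim~2 it is not an edge of $G-D$. By Claim~1, neither is any pair of $A'$. Hence $A'$ together with the new pairs is a completion of $D$.
\end{proof}

Next we compute the cost of extending a given cover to an admissible one. For a cover $D$, let $s(D)$ be the number of saturated components of $G-D$, and let $t(D)$ be the number of those that are trees. Define
\[
\Phi(D)=
\begin{cases}
a(D) & \text{if $G-D$ is connected},\\
\max\{a(D)+s(D),\ c(G-D)-1+t(D)\} & \text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{lem:phi}
In a proper instance, every cover $D$ satisfies
\[
\Phi(D)=\min\{a(D')\mid D'\supseteq D\text{ is an admissible cover}\}.
\]
Consequently, $\Phi$ is monotone under inclusion, and the instance has a solution if and only if $\Phi(D)\leq h$ for some cover $D$.
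\end{lemma}

\begin{proof}
If $G-D$ is connected, then $D$ itself is admissible. Assume that $G-D$ is disconnected, and let $D'\supseteq D$ be admissible. Then $G-D'$ has no saturated component, so $D'\setminus D$ contains an edge of every saturated component of $G-D$. This gives $a(D')\geq a(D)+s(D)$. It also splits every saturated tree, so
\[
a(D')\geq c(G-D')-1\geq c(G-D)-1+t(D).
\]

Conversely, every saturated component of $G-D$ has an edge by (P2). Add to $D$ one edge from each of them, taken from a cycle whenever possible. The resulting cover $D'$ has no saturated components, and it satisfies $a(D')=a(D)+s(D)$ and $c(G-D')=c(G-D)+t(D)$. As long as $a(D')<c(G-D')-1$, condition (P3) yields
\[
|E(G-D')|=\frac12\sum_{v\in V}\delta(v)-a(D')>n-c(G-D'),
\]
so $G-D'$ has a cycle. Adding an edge of this cycle to $D'$ increases $a(D')$ by one and does not change the vertex sets of the components. The process ends with an admissible cover $D'$ with $a(D')=\Phi(D)$.

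The last assertion now follows from Lemma~\ref{lem:separate}.
\end{proof}

\subsection{Construction of the kernel}
The algorithm applies three rules, once each and in the given order.

\medskip
\noindent
{\bf Rule 1.} If $n\leq 1$, solve the instance directly. Otherwise, if the instance is not proper, return a trivial NO-instance.

\medskip
By Proposition~\ref{prop:relaxed}, this takes polynomial time. From now on the instance is proper, and we fix a relaxed solution $(D_0,A_0)$.

Our first goal is to find $O(k)$ edges that, together with the edges inside $Z$, contain a cover of minimum $\Phi$-value. Let $G^*=G-E(G[Z])$. For $z\in Z$, let $E_z$ be the set of edges that join $z$ to $V\setminus Z$. These sets are pairwise disjoint. For $Z'\subseteq Z$, put $E_{Z'}=\bigcup_{z\in Z'}E_z$.

\begin{lemma}\label{lem:partition}
In polynomial time one can find a partition of $Z$ into possibly empty sets $Z_1,Z_2$, and sets $S_1\subseteq E_{Z_1}$ and $S_2\subseteq E_{Z_2}$, such that
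\begin{itemize}
\item[i)] $|S_1\cap E_z|=\ex(z)$ for $z\in Z_1$, and $|S_2\cap E_z|\leq\ex(z)$ for $z\in Z_2$;
\item[ii)] every edge of $E_{Z_2}\setminus S_2$ is a bridge of $G^*-S_2$;
\item[iii)] every component of $G^*-Z_2$ stays connected when $S_1$ is deleted.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:intersection} to two matroids on $E_Z$. The first is the partition matroid with rank function $r_1(X)=\sum_{z\in Z}\min\{\ex(z),|X\cap E_z|\}$. The second is the cographic matroid of $G^*$ restricted to $E_Z$, with rank function $r_2$. Let $S$ and $X$ be the sets obtained. Put $Z_1=\{z\in Z\mid |X\cap E_z|\geq\ex(z)\}$ and $Z_2=Z\setminus Z_1$, and let $S_i=S\cap E_{Z_i}$. Then
\[
|S_1|+|S_2|=\sum_{z\in Z_1}\ex(z)+|X\cap E_{Z_2}|+r_2(E_Z\setminus X)\geq\sum_{z\in Z_1}\ex(z)+r_2(E_{Z_2}).
\]
Independence of $S$ gives $|S_1|\leq\sum_{z\in Z_1}\ex(z)$ and $|S_2|\leq r_2(E_{Z_2})$, so both are equalities. This proves i). It also shows that $S_2$ is a maximal cographically independent subset of $E_{Z_2}$, which is ii).

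The edges of $J=E_{Z_2}\setminus S_2$ are bridges both of $G^*-S_2$ and of $G^*-S$, and each of these two graphs has $c(G^*)$ components. Hence
\[
c(G^*-E_{Z_2}-S_1)=c(G^*)+|J|=c(G^*-E_{Z_2}).
\]
Since $G^*-E_{Z_2}$ consists of $G^*-Z_2$ and isolated vertices, iii) follows.
\end{proof}

We call the components of $G^*-Z_2$ \emph{pieces}. A piece is a \emph{branch} if all its vertices have excess zero and exactly one edge of $G$ leaves it. This edge belongs to $E_z$ for some $z\in Z_2$, and we say that it is \emph{pendant} at $z$. For each $z\in Z_2$, order the edges pendant at $z$ so that those whose branch is a tree come first.

\medskip
\noindent
{\bf Rule 2.} Mark all edges of $S_1\cup S_2$ and all non-pendant edges of $E_{Z_2}$. For every $z\in Z_2$, also mark the first $\ex(z)$ edges pendant at $z$, or all of them if there are fewer. Let $P$ be the set of marked edges.

\begin{lemma}\label{lem:few}
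$|P|\leq 10k$.
\end{lemma}

\begin{proof}
Let $\xi=\sum_{z\in Z_2}\ex(z)$ and $\eta=\sum_{v\notin Z_2}|\ex(v)|$. By~\eqref{eq:basic}, $\xi+\eta\leq 2k$. We have $|Z_2|\leq\xi$, $|S_2|\leq\xi$ and $|S_1|\leq\eta$, and at most $\xi$ pendant edges are marked.

It remains to bound the set $R$ of non-pendant edges of $E_{Z_2}\setminus S_2$. Regard $R$ as the edge set of a bipartite multigraph whose nodes are the vertices of $Z_2$ and the pieces. By Lemma~\ref{lem:partition}~ii), this multigraph is a forest. Discard its isolated nodes and root each tree at a vertex of $Z_2$. Then $|R|$ is the number of non-root nodes. At most $\xi$ of them are in $Z_2$, and at most $\xi$ of them are pieces that have a child.

A piece without children is incident to exactly one edge of $R$, and it is not a branch. So it contains a vertex of non-zero excess or is incident to an edge of $S_2$. There are at most $\eta+\xi$ such pieces. Therefore $|R|\leq 3\xi+\eta$, and $|P|\leq 5\xi+2\eta\leq 10k$.
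\end{proof}

\begin{lemma}\label{lem:marked}
For every cover $D$ there is a cover $D^*\subseteq E(G[Z])\cup P$ with $\Phi(D^*)\leq\Phi(D)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:phi} we may assume that $D$ is an inclusion-minimal cover. Then every edge of $D$ has an end $z$ with $\ex(z)=d_D(z)>0$. It follows that $D\subseteq E(G[Z])\cup E_Z$ and that $|D\cap E_z|\leq\ex(z)$ for all $z\in Z$.

We modify $D$ in two steps. Each step replaces edges of the sets $E_z$ by equally many edges of the same sets. Vertices outside $Z$ have non-positive excess, so the result is again a cover, with the same value of $a$. By the definition of $\Phi$, it suffices to check that the number of components and the values $s$ and $t$ do not increase.

\medskip
\noindent
{\bf Step 1.} For each $z\in Z_1$, replace $D\cap E_z$ by a subset of $S_1\cap E_z$ of the same size. This is possible by Lemma~\ref{lem:partition}~i). Call the result $D'$.

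By Lemma~\ref{lem:partition}~iii), every piece is connected in $G-D'$. All edges of $D\triangle D'$ lie inside pieces. Hence the ends of any edge of $G-D$ are in one component of $G-D'$, and $c(G-D')\leq c(G-D)$.

A piece that contains an edge of $D\triangle D'$ also contains an edge of $D'\cap E_{Z_1}$. The end of the latter edge outside $Z$ has positive deficit with respect to $D'$. So a saturated component of $G-D'$ is disjoint from all such pieces, and it is therefore also a saturated component of $G-D$. Thus $s(D')\leq s(D)$ and $t(D')\leq t(D)$.

\medskip
\noindent
{\bf Step 2.} For each $z\in Z_2$, if $D'$ contains exactly $j$ edges pendant at $z$, replace them by the first $j$ edges pendant at $z$. As $j\leq\ex(z)$, these are marked. Call the result $D^*$.

Neither $D'$ nor $D^*$ has an edge inside a branch. Removing all branches from $G-D'$ or from $G-D^*$ leaves the same graph $G_0$, and its vertices have the same deficits with respect to both covers. For either cover, the components are of two kinds. The first kind are the branches that have been cut off, and they are not saturated. The second kind are the components of $G_0$ with the remaining branches attached, and the vertices of these attached branches have deficit zero.

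The number of branches cut off is the same for both covers. So the number of components and the value of $s$ do not change. By the choice of the order, the number of attached branches that contain a cycle does not decrease at any $z$. Hence $t(D^*)\leq t(D')$. Finally, $D^*\subseteq E(G[Z])\cup P$ by construction.
\end{proof}

We now shrink the rest of the graph. Put
\[
Q=E(G[Z])\cup P\cup D_0,
\]
and let $Y$ be the union of spanning trees of the components of $G-Q$. Choose a set $N\subseteq E(G-Q)$ consisting of
\begin{itemize}
\item[a)] one edge from every component of $G-Q$ that has an edge, taken outside $Y$ if the component has a cycle, and
\item[b)] $k$ edges of $G-Q$ outside $Y$, or all such edges if there are fewer than $k$.
\end{itemize}
The choices in a) and b) may overlap. Let $T$ be the set of ends of the pairs in $P\cup D_0\cup A_0\cup N$. We call its elements \emph{terminals}.

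Every vertex of non-zero excess is an end of a pair in $D_0\cup A_0$. So all such vertices, and all ends of edges of $Q$, are terminals. Moreover, every component of $G-Q$ contains a terminal. For a component with an edge this follows from a). An isolated vertex of $G-Q$ is either incident to $Q$, or it is isolated in $G$ and has negative excess by (P2).

\medskip
\noindent
{\bf Rule 3.}
\begin{itemize}
\item[i)] Delete non-terminal leaves from $Y$ as long as possible, obtaining a forest $Y'$. Let $G_1$ be the subgraph of $G$ with vertex set $V(Y')$ and edge set $E(Y')\cup N\cup Q$.
\item[ii)] Call a non-terminal vertex of degree two in $Y'$ \emph{light}. The light vertices induce disjoint paths in $G_1$. Contract each of these paths to a single vertex, and call the resulting graph $G'$.
\item[iii)] Set $\delta'(v)=d_{G'}(v)-\ex(v)$ for $v\in T$, and $\delta'(v)=d_{G'}(v)$ for all other vertices of $G'$. Return $(G',\delta',d',k)$, where $d'=\max_v\delta'(v)$.
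\end{itemize}

The graph $G'$ is simple, because $Y'$ is a forest and all other edges of $G_1$ join terminals. Terminals keep their excess, and all other vertices have excess zero in both instances. So the two instances have the same $\sigma$ and the same $h$.

Every component of $G-Q$ or of $G'-Q$ meets $T$, and the components of these two graphs partition $T$ in the same way. By a), a component of $G'-Q$ is a tree exactly when the corresponding component of $G-Q$ is a tree. Putting back any set of edges of $Q$, all of which join terminals, preserves this correspondence. This gives the following property.
\begin{itemize}
\item[$(*)$] For every $D\subseteq Q$, the components of $G-D$ and of $G'-D$ are in bijection. Corresponding components have the same terminals, and one of them is a tree if and only if the other is.
\end{itemize}

\begin{lemma}\label{lem:size}
The instance $(G',\delta',d',k)$ is proper, $d'\leq d$, $|V(G')|\leq 160k+8$, and $|E(G')|=O(k\min\{k,d\})$.
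\end{lemma}

\begin{proof}
We have $D_0\subseteq E(G')$. The pairs of $A_0$ are non-edges of $G'$, since $G'[T]$ is a subgraph of $G[T]$. So $(D_0,A_0)$ is a relaxed solution of the new instance, which is (P1). Property $(*)$ with $D=\emptyset$ gives $c(G')=c(G)$, and hence (P4).

Consider (P2). Non-terminals have degree at least two in $G'$. A terminal that is isolated in $G-Q$ keeps all its edges, and so it keeps its value of $\delta$. Any other terminal $v$ shares its component of $G-Q$ with a second terminal, by a). Thus $v$ is incident to an edge of $G'-Q$, and $d_{G'}(v)\geq d_{D_0}(v)+1\geq\ex(v)+1$.

Condition (P3) is equivalent to $|E(G)|-|V(G)|+1\geq\sigma$. If $N$ contains all edges of $G-Q$ outside $Y$, then $G'$ arises from $G$ by deleting leaves and contracting edges. In this case $|E(G')|-|V(G')|=|E(G)|-|V(G)|$, and (P3) is inherited. Otherwise b) shows that $G'$ has cyclomatic number at least $k$, and by~\eqref{eq:basic},
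\[
|E(G')|-|V(G')|+1\geq k-c(G')+1\geq k-h\geq\sigma .
\]

Rule~3 increases no degree, so $d'\leq d$.

To count the vertices, let $T_0$ be the set of ends of the pairs in $P\cup D_0\cup A_0$. Every edge of $P$ has an end in $Z$, and that end is also an end of an edge of $D_0$. So Lemma~\ref{lem:few} gives $|T_0|\leq 12k$. Each component of $G-Q$ meets $T_0$ or is a component of $G$. By (P4) and~\eqref{eq:basic}, there are thus at most $13k+1$ of them. Hence $|N|\leq 14k+1$ and $|T|\leq 40k+2$.

All vertices of degree at most one in $Y'$ are terminals. So $Y'$ has at most $|T|$ vertices of degree at least three, and at most $2|T|$ vertices that are not light. The light paths correspond to distinct edges of a forest on these vertices. Therefore $|V(G')|\leq 4|T|\leq 160k+8$. Finally, $|E(G')|\leq\binom{|V(G')|}{2}$, and $|E(G')|=\frac12\sum_v\delta'(v)+\sigma\leq\frac12d|V(G')|+k$.
\end{proof}

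\begin{lemma}\label{lem:equivalent}
The instance $(G,\delta,d,k)$ has a solution if and only if $(G',\delta',d',k)$ has one.
\end{lemma}

\begin{proof}
Suppose that $(G,\delta,d,k)$ has a solution. By Lemmas~\ref{lem:phi} and~\ref{lem:marked}, there is a cover $D\subseteq Q$ with $\Phi(D)\leq h$. With respect to $D$, the terminals have the same deficits in both instances, and all other vertices have deficit zero. So $D$ is a cover of the new instance, and by $(*)$ its $\Phi$-value there is the same. The new instance is proper, so it has a solution by Lemma~\ref{lem:phi}.

Conversely, suppose that the new instance has a solution. Then it has an admissible cover $D$ with $a(D)\leq h$. The edges of $G'$ are the uncontracted edges of $G_1$, so we may view $D$ as a subset of $E(G_1)\subseteq E(G)$.

Consider the deficits with respect to $D$ in the original instance. A non-light vertex of $G_1$ has the same deficit as in $G'$. The vertices of a light path have non-negative deficits, whose sum is the deficit of the contracted vertex. Vertices outside $G_1$ have deficit zero. Thus $D$ is a cover of the original instance with the same value of $a(D)$. Furthermore, the components of $G_1-D$ correspond to those of $G'-D$ and have the same total deficits.

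Every vertex outside $G_1$ is joined to $G_1$ by a path of edges removed in step i), and none of these edges is in $D$. So every component of $G-D$ contains a component of $G_1-D$. It follows that $c(G-D)\leq c(G'-D)\leq a(D)+1$. If $G-D$ is disconnected, then so is $G'-D$. In that case $G'-D$ has no saturated component, and hence neither has $G-D$. Therefore $D$ is admissible in the original instance, which has a solution by Lemma~\ref{lem:separate}.
\end{proof}

All three rules run in deterministic polynomial time, so Lemmas~\ref{lem:size} and~\ref{lem:equivalent} prove Theorem~\ref{thm:kernel}. The output takes $O(k^2)$ bits with an adjacency matrix, and $O(k\min\{k,d\}\log k)$ bits with adjacency lists.

\section{Tight bounds for Edge Editing to a Connected Regular Graph}\label{sec:reg}
We now show that the dependence on both $k$ and $d$ in Theorem~\ref{thm:kernel} is essentially optimal, already when all prescribed degrees are equal.

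\begin{theorem}\label{thm:lower}
Let $0<\alpha\leq 1$ be rational and let $\varepsilon>0$. Unless $\classNP\subseteq\classcoNP$, \EECR{} restricted to instances with $d\leq k^{\alpha}$ has no compression of size $O(k^{1+\alpha-\varepsilon})$.
\end{theorem}

Take $\alpha=1$. Under the same assumption, the general problem then has no kernel of $O(k^{2-\varepsilon})$ bits, and therefore no kernel with $O(k^{1-\varepsilon})$ vertices.

\subsection{Preliminaries}
We use the following consequence of the Complementary Witness Lemma.

\begin{proposition}[Dell and van Melkebeek~\cite{DellM14}]\label{prop:DvM}
Let $\tau$ be a polynomially bounded function with positive integer values, and let $L$ be a language. Suppose that a polynomial-time algorithm maps any $\tau(\ell)$ instances of \textsc{3-SAT} of length at most $\ell$ to a string of length $O(\tau(\ell)\log\tau(\ell))$ that belongs to $L$ if and only if at least one of the instances is satisfiable. Then $\classNP\subseteq\classcoNP$.
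\end{proposition}

For a CNF formula $\Psi$ with non-empty clauses, let $\|\Psi\|$ be the number of variables plus the number of occurrences of literals. Let $B$ be a graph whose vertices are some of the variables of $\Psi$. We call these variables \emph{special}. An assignment \emph{respects} $B$ if the true special variables induce a subgraph of $B$ that has a perfect matching. This subgraph may be empty.

\begin{lemma}\label{lem:gadget}
Let $B$ have maximum degree at most $q$, and let $d\geq q+3$ be odd. In time polynomial in $\|\Psi\|+d$ one can construct an instance $(G,d,k)$ of \EECR{} with $k=2\|\Psi\|$ and $|V(G)|=O(d^2\|\Psi\|)$ that has a solution if and only if $\Psi$ has a satisfying assignment respecting $B$.
\end{lemma}

\begin{proof}
We first construct a graph $\Gamma$. For a variable $x$ with $r$ occurrences, take a path $W_x=v_0v_1\ldots v_{4r+3}$. Its edges $v_{2i}v_{2i+1}$ are called \emph{false}, and its other edges \emph{true}. For $j=1,\ldots,r$, \emph{reserve} an edge for the $j$-th occurrence of $x$: the true edge $v_{4j-3}v_{4j-2}$ if the occurrence is positive, and the false edge $v_{4j-2}v_{4j-1}$ if it is negative. If $x$ is not special, join the two ends of $W_x$. For each edge $xx'$ of $B$, join the first vertices of $W_x$ and $W_{x'}$, and also join their last vertices. The graph $\Gamma$ has $4\|\Psi\|=2k$ vertices and maximum degree at most $q+2$.

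Inner vertices of the paths have degree two in $\Gamma$. So a perfect matching of $\Gamma$ meets each $W_x$ either in exactly its true edges or in exactly its false edges, and in this way it defines an assignment. If a special variable is true, the ends of its path must be matched to ends of the paths of true neighbors in $B$. Hence the assignments defined by perfect matchings of $\Gamma$ are exactly those that respect $B$.

For a clause $K$, let $V_K$ be the set of ends of the edges reserved for the literals of $K$. Let $V_0$ be the set of all other vertices of $\Gamma$. The edges of $\Gamma$ between different classes of this partition are exactly the path edges adjacent to reserved edges, and each of them has an end in $V_0$. A perfect matching $M$ avoids the two edges adjacent to a reserved edge if it contains the reserved edge, and it contains both of them otherwise. Consequently, $\Gamma-M$ has an edge between $V_K$ and $V_0$ if and only if the assignment defined by $M$ satisfies $K$.

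Now we construct $G$ from $\Gamma$. For each class, add a new path with as many vertices as the class has, and join it to the class by a perfect matching. All degrees are now at most $q+3\leq d$. Let $H_d$ be obtained from $K_{d+2}$ by deleting the edges of a path on three vertices and of a perfect matching on the other $d-1$ vertices. The graph $H_d$ is connected, one of its vertices has degree $d-1$, and all others have degree $d$. Attach new copies of $H_d$, each by a single edge at its vertex of degree $d-1$, until every vertex of $\Gamma$ has degree $d+1$ and every vertex of the new paths has degree $d$.

The vertices of $\Gamma$ have excess one and all other vertices have excess zero, so $\sigma=k$ and $h=0$. Hence the relaxed solutions are exactly the pairs $(M,\emptyset)$ where $M$ is a perfect matching of $\Gamma$. Each class, together with its new path and the attached copies of $H_d$, is connected by edges outside $\Gamma$. Therefore $G-M$ is connected if and only if the assignment defined by $M$ satisfies every clause.
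\end{proof}

\subsection{The lower bound and a matching kernel}
We arrange the input formulas in a table, following an idea of Dell and Marx~\cite{DellM12} that Jansen and Pieterse~\cite{JansenP17} applied to \textsc{Hamiltonicity}. Filling only part of the table lets us control the degree.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume that such a compression exists, with $\varepsilon<1$. Fix an integer $b\geq 6/\varepsilon$. For a length $\ell$, which we may assume to be large, put $p=\ell^b$, $q=\lceil p^{\alpha}\rceil\leq p$ and $\tau=pq$. The set
\[
I=\{(i,j)\in\{1,\ldots,p\}^2\mid (j-i)\bmod p<q\}
\]
has $\tau$ elements, with $q$ in each row and $q$ in each column.

Take $\tau$ instances of \textsc{3-SAT} of length at most $\ell$, and index them as $\varphi_{ij}$ for $(i,j)\in I$. After renaming variables, we regard each of them as a subset of the set $\mathcal C$ of all clauses with one, two or three literals over $y_1,\ldots,y_\ell$. Note that $\ell\leq|\mathcal C|=O(\ell^3)$, and that every assignment falsifies some clause of $\mathcal C$.

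The formula $\Psi$ has the variables $y_1,\ldots,y_\ell$, $\lambda_0,\ldots,\lambda_p$ and $\mu_0,\ldots,\mu_p$, together with special variables $u_{i,C}$ and $w_{i,C}$ for $1\leq i\leq p$ and $C\in\mathcal C$. For all such $i$ and $C$, it has the clauses
\begin{gather*}
\lambda_{i-1}\rightarrow\lambda_i,\qquad u_{i,C}\rightarrow\neg\lambda_{i-1},\qquad u_{i,C}\rightarrow\lambda_i,\\
\mu_{i-1}\rightarrow\mu_i,\qquad w_{i,C}\rightarrow\neg\mu_{i-1},\qquad w_{i,C}\rightarrow\mu_i,
\end{gather*}
and for every $C\in\mathcal C$ it has the clause
\[
C\vee u_{1,C}\vee\ldots\vee u_{p,C}.
\]
The graph $B$ has the edge $u_{i,C}w_{j,C}$ whenever $(i,j)\in I$ and $C\notin\varphi_{ij}$. Its maximum degree is at most $q$. We claim that $\Psi$ has a satisfying assignment respecting $B$ if and only if some $\varphi_{ij}$ is satisfiable.

Suppose that an assignment of $y_1,\ldots,y_\ell$ satisfies $\varphi_{ij}$. Make $u_{i,C}$ and $w_{j,C}$ true for each $C\in\mathcal C$ that it falsifies, and make all other special variables false. Let $\lambda_m$ be true exactly for $m\geq i$, and let $\mu_m$ be true exactly for $m\geq j$. This satisfies $\Psi$. It respects $B$ because the falsified clauses are not in $\varphi_{ij}$.

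Conversely, consider a satisfying assignment of $\Psi$ that respects $B$. The implications force all true variables $u_{i,C}$ to have the same index $i$, and all true variables $w_{j,C}$ to have the same index $j$. Let $C\in\mathcal C$ be any falsified clause; there is at least one. Then $u_{i,C}$ is true, and it must be matched in $B$ to $w_{j,C}$. So $(i,j)\in I$ and $C\notin\varphi_{ij}$. Thus no clause of $\varphi_{ij}$ is falsified, which proves the claim.

Apply Lemma~\ref{lem:gadget} with the odd number $d\in\{q+3,q+4\}$. The resulting instance satisfies $p\ell\leq k=O(p\ell^3)$. For large $\ell$ we have $d\leq p^{\alpha}+5\leq(p\ell)^{\alpha}\leq k^{\alpha}$. Hence the assumed compression applies, and it returns a string of length
\[
O\bigl((p\ell^3)^{1+\alpha-\varepsilon}\bigr)=O\bigl(p^{1+\alpha}\cdot p^{-\varepsilon}\ell^6\bigr)=O(\tau).
\]
Proposition~\ref{prop:DvM} now gives $\classNP\subseteq\classcoNP$.
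\end{proof}

The kernel of Theorem~\ref{thm:kernel} need not preserve the equality of the prescribed degrees. Lemma~\ref{lem:gadget} restores it at a polylogarithmic cost.

\begin{corollary}\label{cor:regular}
\EECR{} has a deterministic kernel of size $k\min\{k,d\}(\log k)^{O(1)}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:kernel}, and write the output with adjacency lists and with $k$ in unary. Its length is $\ell=O(k\min\{k,d\}\log k)$. A nondeterministic random access machine can guess the edits and check the degrees and connectivity in time $\ell(\log\ell)^{O(1)}$. By the results of Gurevich and Shelah~\cite{GurevichS89} and Schnorr~\cite{Schnorr78}, every language accepted by such a machine within this time has a polynomial-time reduction to CNF satisfiability that produces formulas of length $\ell(\log\ell)^{O(1)}$. Apply Lemma~\ref{lem:gadget} to this formula, with no special variables and with target degree $3$.
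\end{proof}

\section{Conclusions}
We have shown that \EECG{} has a kernel with $O(k)$ vertices and $O(k\min\{k,d\})$ edges. Unless $\classNP\subseteq\classcoNP$, the exponents in these bounds are optimal, also in the regular case. Running the algorithm of~\cite{FominGPS19} on the kernel solves the problem in time $2^{O(k)}+n^{O(1)}$. We made no attempt to optimize the constant in the number of vertices, and the logarithmic factors in Corollary~\ref{cor:regular} may be avoidable. It would also be interesting to know whether an analogue of Lemma~\ref{lem:separate} holds for directed graphs, or when the edited graph is required to be $2$-edge-connected.

\end{document}
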